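\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Fp}{F_\lambda^p}
\newcommand{\FO}{F_\lambda^\Omega}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
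\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[K-theory of groupoid $L^p$-operator algebras]{K-theory invariance of groupoid $L^p$-operator algebras: the a-T-menable case and a counterexample in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-groups of the reduced $L^p$-operator algebra of an \'etale groupoid do not depend on $p\in[1,\infty]$ when the groupoid is amenable or, more generally, a-T-menable. No growth or countability assumption is needed. We then show that invariance fails for general \'etale groupoids. Using harmonic analysis on trees together with expander graphs, we construct a second countable Hausdorff \'etale groupoid whose K-groups for $p\in[1,2]$ are pairwise non-isomorphic.
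\end{abstract}

\maketitle

\section{Introduction}

An $L^p$-operator algebra is a norm closed algebra of operators on an $L^p$-space. The subject goes back to the work of Herz on convolution operators \cite{Herz}, and owes its present form largely to Phillips. Many of its examples are reduced algebras $\Fp(\G)$ of \'etale groupoids \cite{CGT,GL}. For $p\neq2$ these algebras retain much more information about $\G$ than $C_r^*(\G)=F^2_\lambda(\G)$ does \cite{CGT}, and one may ask whether K-theory detects the exponent.

The known results point to a negative answer. Phillips found that the K-groups of the $L^p$-Cuntz algebras do not involve $p$ \cite{Phillips}. Liao and Yu proved independence of $p$ for a class of groups with a rapid decay property \cite{LY}, and results on an $L^p$ Baum--Connes conjecture for groups were announced by Kasparov and Yu \cite{Kasparov}. Chung treated the $L^p$ assembly map for actions of finite dynamical complexity \cite{Chung}. For $L^p$ Roe algebras there are the theorems of Zhang and Zhou in finite asymptotic dimension \cite{ZZ}, and of Wang, Xie, Yu and Zhu for coarsely embeddable spaces \cite{WXYZ}. For general \'etale groupoids, Austad, Ortega and Palmstr{\o}m proved independence of $p$, first under polynomial growth \cite{AOP1} and then under strong subexponential growth \cite{AOP2}; for related spectral results on groups see \cite{CW,Nica}. Their method produces spectrally invariant subalgebras, and as they point out, their theorem does not reach the Cuntz groupoids. Our first main result needs no growth condition. Below, $L^I(\G)$ is the completion of $C_c(\G)$ in the $I$-norm.

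\begin{introtheorem}[cf.\ Theorem \ref{thm:invariance}]\label{A}
Let $\G$ be an \'etale groupoid which is amenable or, more generally, locally a-T-menable (Definition \ref{def:aT}). Then $L^I(\G)\to\Fp(\G)$ induces an isomorphism in K-theory for every $p\in[1,\infty]$. In particular, $K_*(\Fp(\G))\cong K_*(C_r^*(\G))$ for all $p$.
\end{introtheorem}

Groupoids of subexponential growth are amenable by a theorem of Austad and B\"onicke \cite{AB}, so Theorem \ref{A} contains the invariance theorem of \cite{AOP2}. It also covers the Cuntz groupoids, all actions of a-T-menable groups, and uniform Roe algebras of spaces that coarsely embed into Hilbert space. It does not cover the groups with property (T) treated in \cite{LY}.

The proof rests on Tu's groupoid version \cite{Tu} of the Higson--Kasparov theorem \cite{HK}. The strategy of reducing to proper coefficients is the one used by Lafforgue for unconditional completions \cite{Laf} and by Buss, Echterhoff and Willett for exotic crossed products \cite{BEW}. To apply it we let $C^*$-algebraic coefficients act on Hilbert space valued $\ell^p$-spaces. For discrete groups, such crossed products and their basic functorial properties appear in work of Krajczok, Samei, Siebenand and Skalski \cite{KSSS}.

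It is then natural to ask whether any hypothesis is needed. Transposition always gives $K_*(\Fp(\G))\cong K_*(F_\lambda^{p'}(\G))$, where $p'$ is the conjugate exponent. Our second main result says that no other coincidence holds in general.

\begin{introtheorem}[cf.\ Theorem \ref{thm:dependence}]\label{B}
There is a second countable Hausdorff \'etale groupoid $\G$ with compact unit space such that, for $i=0,1$ and $p,q\in[1,\infty]$, the groups $K_i(\Fp(\G))$ and $K_i(F^q_\lambda(\G))$ are isomorphic if and only if $q=p$ or $q=p'$.
\end{introtheorem}

We know of no earlier example in which these groups depend on $p$. The construction borrows expanders and mapping cones from the counterexamples of Higson, Lafforgue and Skandalis to the Baum--Connes conjecture \cite{HLS}. Kazhdan projections alone do not separate exponents in $(1,\infty)$, since they exist for all of them (compare \cite{CN}). The new ingredient is the adjacency operator of a semi-homogeneous tree. On one class of vertices it is bounded below in $\ell^p$ for small $p$, and acquires a kernel when $p$ passes a threshold that we can prescribe.

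Section \ref{sec:prelim} fixes notation. In Section \ref{sec:aT} we discuss a-T-menability and reduce to second countable groupoids. Theorem \ref{A} is proved in Section \ref{sec:K}. Section \ref{sec:examples} lists examples to which it applies and then constructs the groupoid of Theorem \ref{B}.

\section{Preliminaries}\label{sec:prelim}

All \'etale groupoids are locally compact and Hausdorff. We write $\G_u=s^{-1}(u)$ and $\G^u=r^{-1}(u)$ for $u\in\G^{(0)}$, and $\G(K)=r^{-1}(K)\cap s^{-1}(K)$ for $K\subset\G^{(0)}$. The space $C_c(\G)$ is a $*$-algebra under $f*g(x)=\sum_{y\in\G^{r(x)}}f(y)g(y^{-1}x)$ and $f^*(x)=\overline{f(x^{-1})}$. The norm $\|f\|_I$ is the supremum of the sums of $|f|$ over all fibers $\G_u$ and $\G^u$.

For $p\in[1,\infty]$, let $\lambda_u(f)$ be the operator on $\ell^p(\G_u)$ with matrix $(f(xy^{-1}))_{x,y\in\G_u}$, and put $\|f\|_{F^p}=\sup_u\|\lambda_u(f)\|$. For a nonempty set $\Omega\subset[1,\infty]$ put $\|f\|_{F^\Omega}=\sup_{p\in\Omega}\|f\|_{F^p}$. The completions of $C_c(\G)$ are denoted by $\Fp(\G)$ and $\FO(\G)$. We have $\|f\|_\infty\le\|f\|_{F^\Omega}\le\|f\|_I$, with equality on the right if $1,\infty\in\Omega$. Thus $F_\lambda^{[1,\infty]}(\G)=L^I(\G)$, while $\Omega=\{p,p'\}$ gives the symmetrized algebra $F_\lambda^{p,*}(\G)$.

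Replacing $f(x)$ by $f(x^{-1})$ transposes each $\lambda_u(f)$. Hence $F^{p'}_\lambda(\G)$ is the opposite algebra of $\Fp(\G)$, and
\begin{equation}\label{eq:dual}
K_*(\Fp(\G))\cong K_*(F_\lambda^{p'}(\G)).
\end{equation}
If $\Hh\subset\G$ is an open subgroupoid, then $C_c(\Hh)\subset C_c(\G)$ is isometric for all these norms. Indeed, for $f\in C_c(\Hh)$ the matrix $\lambda_u(f)$ is block diagonal, with blocks that are either zero or regular representations of $\Hh$.

We use the standard K-theory of Banach algebras \cite{Bla}, and call a bounded homomorphism a \emph{K-equivalence} if it induces isomorphisms on $K_0$ and $K_1$. K-theory is \emph{continuous}: if a directed family of closed subalgebras $\fA_j$ has dense union in $\fA$, then $K_*(\fA)=\varinjlim K_*(\fA_j)$. The mapping cone of $\theta\colon\fA\to\fB$ is
\[
\Cone(\theta)=\{(a,\beta)\in\fA\oplus C_0([0,1),\fB):\beta(0)=\theta(a)\}.
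\]
Its K-groups fit into a natural six-term exact sequence with those of $\fA$ and $\fB$, so they vanish exactly when $\theta$ is a K-equivalence. If $\theta$ is surjective, then $\ker\theta\to\Cone(\theta)$ is a K-equivalence.

\begin{lemma}\label{lem:local}
Let $\mathcal C$ be an algebra with two submultiplicative norms, the first dominating the second. For a subalgebra $\mathcal D$, denote the two completions by $\mathcal D_1$ and $\mathcal D_2$. Suppose that every finite subset of $\mathcal C$ lies in a subalgebra $\mathcal D$ for which $\mathcal D_1\to\mathcal D_2$ is a K-equivalence. Then $\mathcal C_1\to\mathcal C_2$ is a K-equivalence.
\end{lemma}
\begin{proof}
By continuity, $K_*(\mathcal C_i)=\varinjlim K_*(\mathcal E_i)$ over the finitely generated subalgebras $\mathcal E$, and each $\mathcal E$ lies in some $\mathcal D$ as in the statement. So a class in $K_*(\mathcal C_2)$ comes from some $K_*(\mathcal D_2)\cong K_*(\mathcal D_1)$, which gives surjectivity. A class in the kernel comes from some $K_*(\mathcal E_1)$, and after enlarging $\mathcal E$ it vanishes in $K_*(\mathcal E_2)$. It then vanishes in $K_*(\mathcal D_2)\cong K_*(\mathcal D_1)$ for a suitable $\mathcal D\supset\mathcal E$.
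\end{proof}

\section{A-T-menability of \'etale groupoids}\label{sec:aT}

A function $\psi\colon\G\to\R$ is of \emph{conditionally negative type} if it vanishes on units, satisfies $\psi(x^{-1})=\psi(x)$, and $\sum_{i,j}t_it_j\psi(x_i^{-1}x_j)\le0$ whenever $x_1,\dots,x_n$ have the same range and $t_1,\dots,t_n$ are real numbers with sum zero. It is \emph{locally proper} if it is proper on $\G(K)$ for every compact $K\subset\G^{(0)}$.

\begin{definition}\label{def:aT}
An \'etale groupoid is \emph{a-T-menable} if it admits a continuous, locally proper function of conditionally negative type. It is \emph{locally a-T-menable} if every compact subset is contained in an a-T-menable open subgroupoid.
\end{definition}

For second countable groupoids, a-T-menability is equivalent to the existence of a proper action on a continuous field of affine Euclidean spaces \cite[Section 3]{Tu}. The local version serves to include groupoids that are not $\sigma$-compact. The next fact is essentially in \cite[Section 3]{Tu} as well.

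\begin{proposition}\label{prop:amenable}
Amenable \'etale groupoids are locally a-T-menable.
\end{proposition}
\begin{proof}
Every compact set lies in an open $\sigma$-compact subgroupoid $\Hh$, which is again amenable \cite[Lemma 3.2]{AB}. Let $(C_n)$ be an increasing sequence of compact sets whose interiors cover $\Hh$. Reiter's condition gives $a_n\in C_c(\Hh)^+$ such that $\sum_{y\in\Hh^u}a_n(y)\ge1/2$ for all units $u\in C_n$, and
\[
\psi_n(x):=\sum_{y\in\Hh^{s(x)}}|a_n(xy)-a_n(y)|\le2^{-n}\qquad(x\in C_n).
\]
Each $\psi_n$ is continuous, and is of conditionally negative type because $\ell^1$-metrics are. Moreover $\psi_n(x)\ge1$ if $r(x),s(x)\in C_n$ and $x\notin(\supp a_n)(\supp a_n)^{-1}$. Hence $\sum_n\psi_n$ is continuous and locally proper.
\end{proof}

Equivariant KK-theory requires second countability, which we arrange as follows. Approximations of this kind were developed in \cite{AG,STY}.

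\begin{proposition}\label{prop:countable}
Let $\G$ be locally a-T-menable and let $S\subset C_c(\G)$ be finite. There are a second countable a-T-menable \'etale groupoid $\Hh'$ and a homomorphism $C_c(\Hh')\to C_c(\G)$ which is isometric for every norm $\|\cdot\|_{F^p}$ and whose image contains $S$.
\end{proposition}
\begin{proof}
Choose an open subgroupoid $\Hh_0$ containing the supports of the elements of $S$, with a function $\psi$ as in Definition \ref{def:aT}. Let $U\subset\Hh_0^{(0)}$ be an open $\sigma$-compact set containing the ranges and sources of these supports, and put $\Hh=\Hh_0(U)$. Then $\Hh$ is open in $\G$ and $\psi$ is locally proper on $\Hh$. In particular $\Hh$ is $\sigma$-compact.

Call $b\in C_c(\Hh)$ a \emph{bump at} $x$ if $b\ge0$, $b(x)>0$, and $b$ is supported in a bisection. There is a countable set $\mathcal C\subset C_c(\Hh)$ which contains $S$ and a bump at every point, and which is closed under the following operations: $\mathbb Q[i]$-linear combinations, pointwise products, complex conjugation, convolution, involution, restriction to $\Hh^{(0)}$, and multiplication by $\psi$. Its uniform closure is $q^*C_0(\Hh')$ for a second countable locally compact Hausdorff space $\Hh'$ and a continuous proper surjection $q\colon\Hh\to\Hh'$. Write $x\sim x'$ if $q(x)=q(x')$, that is, if $f(x)=f(x')$ for all $f\in\mathcal C$. This relation is preserved by inversion, and $\psi$ is constant on its classes.

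If $f\in\mathcal C$, $b\in\mathcal C$ is a bump at $x$, and $y\in\Hh_{r(x)}$, then
\[
(b*f|_{\Hh^{(0)}})(x)=b(x)f(s(x)),\qquad (b^**f)(s(x))=b(x)f(x),\qquad (f*b^*)(y)=f(yx)b(x).
\]
Suppose $x\sim x'$, so that $b$ is also a bump at $x'$, with the same value. The first identity gives $s(x)\sim s(x')$. The third gives $yx\sim y'x'$ whenever $y\sim y'$ and both products are defined. Also, $s(x)=s(x')$ forces $x=x'$. Next, let $u$ be a unit with $u\sim s(x)$. Then $(b^**b)(u)=b(x)^2$, so $b(x'')=b(x)$ for some $x''\in\Hh_u$, and the second identity gives $x''\sim x$.

It follows that $\Hh'$ is a groupoid, and that $q$ is a homomorphism mapping each $\Hh_u$ bijectively onto $\Hh'_{q(u)}$. The operations are continuous, because $q$ and the induced map on composable pairs are proper surjections, hence quotient maps. View a bump $b\in\mathcal C$ as a function on $\Hh'$. For $t>0$, the source map is injective on the compact set $\{b\ge t\}$ and maps $\{b>t\}$ onto the open set $\{b^**b>t^2\}$. So $\Hh'$ is \'etale. The function $\psi$ descends to $\Hh'$ and shows that it is a-T-menable. Finally, $q^*\colon C_c(\Hh')\to C_c(\Hh)\subset C_c(\G)$ is a homomorphism whose image contains $S$. It is isometric because $q$ identifies $\lambda_u(q^*f)$ with $\lambda_{q(u)}(f)$ for $u\in\Hh^{(0)}$.
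\end{proof}

Now let $\G$ be second countable. A \emph{$\G$-algebra} is a separable $C_0(\G^{(0)})$-$C^*$-algebra $A$ with a continuous action $\alpha_x\colon A_{s(x)}\to A_{r(x)}$ on its fibers \cite{LeGall}. It is \emph{proper} if the $C_0(\G^{(0)})$-structure comes from a nondegenerate equivariant homomorphism of $C_0(Z)$ into the center of $M(A)$, for some proper $\G$-space $Z$. A functor from $\G$-algebras to abelian groups is \emph{split exact} if it preserves equivariantly split extensions. We call it \emph{stable} if it sends $eBe\to B$ to an isomorphism for every full invariant projection $e\in M(B)$. This includes the corner embeddings of algebras of compact operators that occur in the usual definition. We quote two results; see also \cite{BP} for both.

\begin{theorem}[{\cite[Appendix A]{PY}}]\label{thm:universal}
Every homotopy invariant, stable and split exact functor from $\G$-algebras to abelian groups factors through the category $KK^\G$.
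\end{theorem}

\begin{theorem}[Tu \cite{Tu}]\label{thm:Tu}
If $\G$ is second countable and a-T-menable, then $C_0(\G^{(0)})$ is a retract in $KK^\G$ of a proper $\G$-algebra.
\end{theorem}

\section{Applications to K-theory}\label{sec:K}

Until Theorem \ref{thm:invariance}, $\G$ is a second countable \'etale groupoid and $\Omega\subset[1,\infty]$ is nonempty. For a $\G$-algebra $A$, let $C_c(\G,A)$ be the algebra of compactly supported continuous sections $x\mapsto f(x)\in A_{r(x)}$, with product
\[
f*g(x)=\sum_{y\in\G^{r(x)}}f(y)\,\alpha_y(g(y^{-1}x)).
\]
The \emph{elementary} sections are $x\mapsto\chi(x)a_{r(x)}$ with $\chi\in C_c(\G)$ and $a\in A$. Every section is a uniform limit of sums of these, with supports in a fixed compact set.

\begin{definition}
For a unit $u$ and a $*$-representation $\rho$ of $A_u$ on a Hilbert space $H$, let $\lambda_{u,\rho}(f)$ be the operator on $\ell^p(\G_u;H)$ with matrix
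\[
\big(\rho(\alpha_x^{-1}(f(xy^{-1})))\big)_{x,y\in\G_u}.
\]
Let $\|f\|_{F^\Omega}$ be the supremum of $\|\lambda_{u,\rho}(f)\|$ over all $u$, all $\rho$ and all $p\in\Omega$. The completion of $C_c(\G,A)$ in this norm is denoted by $\FO(\G,A)$.
\end{definition}

Each $\lambda_{u,\rho}$ is multiplicative, and passing to the nondegenerate part of $\rho$ does not change its norm. A section supported in a bisection has at most one nonzero matrix entry in each row and column. So for every compact $C\subset\G$ there is a constant $N_C$ with
\begin{equation}\label{eq:compact}
\|f\|_\infty\le\|f\|_{F^\Omega}\le N_C\|f\|_\infty\qquad(\supp f\subset C).
\end{equation}
In particular, the elementary sections span a dense subspace.

\begin{lemma}\label{lem:scalar}
We have $\FO(\G,C_0(\G^{(0)}))=\FO(\G)$ isometrically.
\end{lemma}
\begin{proof}
We must see that a scalar matrix has the same norm on $\ell^p(\G_u;H)$ as on $\ell^p(\G_u)$. This is the Marcinkiewicz--Zygmund theorem. For $p<\infty$, complex Gaussian variables embed $H$ isometrically in an $L^p$-space, and Fubini's theorem applies. For $p=\infty$, both norms equal the supremum of the absolute row sums.
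\end{proof}

\begin{lemma}\label{lem:functor}
An equivariant $*$-homomorphism $\phi\colon A\to B$ induces a contractive homomorphism $\FO(\G,A)\to\FO(\G,B)$, which is isometric if $\phi$ is injective. Moreover, $M(A)$ acts contractively by multipliers on $\FO(\G,A)$ via
\[
(mf)(x)=m_{r(x)}f(x),\qquad (fm)(x)=f(x)\alpha_x(m_{s(x)}).
\]
\end{lemma}
\begin{proof}
Contractivity follows from $\lambda_{u,\rho}(\phi\circ f)=\lambda_{u,\rho\circ\phi_u}(f)$. If $\phi$ is injective, then so is each $\phi_u$. Every representation of $A_u$ is then contained in the restriction of a representation of $B_u$, which gives the reverse inequality. For nondegenerate $\rho$, the operators $\lambda_{u,\rho}(mf)$ and $\lambda_{u,\rho}(fm)$ are the products of $\lambda_{u,\rho}(f)$ with the diagonal operator with entries $\rho(\alpha_x^{-1}(m_{r(x)}))$. Its norm is at most $\|m\|$.
\end{proof}

\begin{proposition}\label{prop:functor}
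The functor $A\mapsto K_*(\FO(\G,A))$ is homotopy invariant, split exact and stable.
\end{proposition}
\begin{proof}
Write $F(A)=\FO(\G,A)$. A homotopy $(\phi_t)$ induces a path of contractions $F(\phi_t)$. It is continuous on elementary sections by \eqref{eq:compact}, hence on all of $F(A)$. This gives homotopy invariance.

Let $\pi\colon B\to Q$ have kernel $J$ and an equivariant splitting $\sigma$. By Lemma \ref{lem:functor}, $F(J)$ is a closed subalgebra of $\ker F(\pi)$. The projection $1-F(\sigma)F(\pi)$ onto $\ker F(\pi)$ maps elementary sections into $F(J)$. Hence $0\to F(J)\to F(B)\to F(Q)\to0$ is a split extension of Banach algebras.

Finally, let $e\in M(B)$ be a full invariant projection and $A=eBe$. Let $\K$ denote the compact operators on $\ell^2$, with trivial action. By Lemma \ref{lem:functor}, the algebras $F(M_n(B))$ are isomorphic to $M_n(F(B))$ and form an increasing sequence of closed subalgebras with dense union in $F(B\otimes\K)$. So $F(B)\to F(B\otimes\K)$ is a K-equivalence, and likewise for $A$. We may therefore replace $(B,e)$ by $(B\otimes\K,e\otimes1)$. By Brown's theorem \cite[Lemma 2.5]{Brown}, there is then $v\in M(B)$ with $v^*v=1$ and $vv^*=e$.

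Although $v$ need not be invariant, it is a multiplier of $F(B)$. Thus $f\mapsto vfv^*$ is an isomorphism of $F(B)$ onto $eF(B)e=F(A)$. Its composition with the inclusion $F(A)\to F(B)$ induces the identity in K-theory. Indeed, the unitary
\[
w=\begin{pmatrix}v&1-e\\0&v^*\end{pmatrix}\in M_2(M(B))
\]
conjugates $f\oplus0$ to $vfv^*\oplus0$, and $w\oplus w^*$ is connected to $1$ by a path of unitaries. Hence the inclusion is a K-equivalence.
\end{proof}

Let $\iota_A\colon F_\lambda^{[1,\infty]}(\G,A)\to\FO(\G,A)$ be the contraction extending the identity on $C_c(\G,A)$.

\begin{proposition}\label{prop:proper}
If $A$ is proper, then $\iota_A$ is a K-equivalence.
\end{proposition}
\begin{proof}
Let $Z$ be the underlying proper $\G$-space. For compact $K\subset Z$, consider the subalgebra
\[
\fA_K=\{f\in C_c(\G,A):\varphi f=f=f\varphi\text{ for all }\varphi\in C_c(Z)\text{ with }\varphi|_K=1\}.
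\]
Fix one such $\varphi$. The value $(\varphi f\varphi)(x)$ is $f(x)$ multiplied by the function $z\mapsto\varphi(z)\varphi(x^{-1}z)$ on the fiber of $Z$ over $r(x)$. So all elements of $\fA_K$ are supported in $\{x:x\supp\varphi\cap\supp\varphi\neq\emptyset\}$, which is compact by properness. By \eqref{eq:compact}, the two norms under consideration are equivalent on $\fA_K$ to the supremum norm, in which $\fA_K$ is complete.

The algebras $\fA_K$ increase with $K$. Their union contains every elementary section with $a\in C_c(Z)A$, so it is dense in both completions. By continuity, both algebras have K-theory $\varinjlim_KK_*(\fA_K)$, compatibly with $\iota_A$.
\end{proof}

\begin{theorem}\label{thm:invariance}
Let $\G$ be a locally a-T-menable \'etale groupoid. Then $L^I(\G)\to\FO(\G)$ is a K-equivalence for every nonempty $\Omega\subset[1,\infty]$. In particular, for all $p\in[1,\infty]$,
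\[
K_*(\Fp(\G))\cong K_*(F_\lambda^{p,*}(\G))\cong K_*(L^I(\G))\cong K_*(C_r^*(\G)).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:local} and Proposition \ref{prop:countable}, we may assume that $\G$ is second countable and a-T-menable. Put $\Phi(A)=K_*(\Cone(\iota_A))$. By Proposition \ref{prop:functor} and the five lemma, $\Phi$ is homotopy invariant, split exact and stable. It therefore factors through $KK^\G$ by Theorem \ref{thm:universal}. It vanishes on proper algebras by Proposition \ref{prop:proper}, hence on $C_0(\G^{(0)})$ by Theorem \ref{thm:Tu}. Now apply Lemma \ref{lem:scalar}.
\end{proof}

\section{Examples}\label{sec:examples}

We first record some cases of Theorem \ref{thm:invariance}. The remaining two subsections prove Theorem \ref{B} and are independent of Sections \ref{sec:aT} and \ref{sec:K}.

\subsection{Groupoids with invariant K-theory}

\begin{corollary}
The groups $K_*(\Fp(\G))$ are independent of $p\in[1,\infty]$ in each of the following cases:
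\begin{enumerate}
\item $\G$ has subexponential growth with respect to a locally bounded length function;
\item $\G$ is the groupoid of a row-finite directed graph without sources;
\item $\G=\Gamma\ltimes X$ for an a-T-menable discrete group $\Gamma$ and a locally compact Hausdorff $\Gamma$-space $X$;
\item $\G$ is the coarse groupoid of a uniformly locally finite metric space that coarsely embeds into Hilbert space.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1) the groupoid is amenable by \cite[Theorem 3.5]{AB}, and graph groupoids are well known to be amenable. In case (3), pull back a proper function of conditionally negative type from $\Gamma$. In case (4) the groupoid is a-T-menable by \cite[Theorem 5.4]{STY}.
\end{proof}

Case (2) includes the groupoid models of the $L^p$-Cuntz algebras \cite{GL}. In case (4), $\Fp(\G)$ is the $\ell^p$ uniform Roe algebra \cite{CD}.

\subsection{Semi-homogeneous trees}

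Fix a rational number $\kappa\in(1,2)$, and choose powers $a>b>1$ of $4$ with $b=a^{\kappa-1}$. Let $T$ be the tree with bipartite vertex set $V=V_1\sqcup V_2$ in which the vertices of $V_1$ have degree $a+1$ and those of $V_2$ have degree $b+1$. Fix adjacent vertices $o_1\in V_1$ and $o_2\in V_2$. From now on, $A$ denotes the adjacency operator on $\ell^p(V)$, and $P_i$ is the contractive idempotent that averages a function over each sphere centered at $o_i$. Automorphisms of $T$ preserve $V_1$ and $V_2$ and commute with $A$. Part (ii) of the next lemma is an idea of Julg and Valette \cite{JV}.

\begin{lemma}\label{lem:below}
Let $1\le p\le2$.
\begin{enumerate}
\item[(i)] If $p<\kappa$, then $A\colon\ell^p(V_2)\to\ell^p(V_1)$ is bounded below.
\item[(ii)] There are operators $S\colon\ell^p(V_2)\to\ell^p(V_1)$ and $R\colon\ell^p(V_1)\to\ell^p(V_2)$ such that $RS=1$, $\|R\|\|S\|\le1$, and $S$ commutes with every automorphism of $T$ up to finite rank.
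\end{enumerate}
\end{lemma}
\begin{proof}
Root the tree at $o_1$. Let $S\xi(w)$ be the value of $\xi$ at the parent of $w$, with $S\xi(o_1)=0$. Each vertex of $V_2$ has $b$ children, so $\|S\xi\|=b^{1/p}\|\xi\|$. For $w\in V_1\setminus\{o_1\}$, the number $(A-S)\xi(w)$ is the sum of $\xi$ over the $a$ children of $w$. H\"older's inequality gives
\[
\|A\xi\|\ge(b^{1/p}-a^{1/p'})\|\xi\|.
\]
The constant is positive exactly when $b>a^{p-1}$, which proves (i).

Let $R\eta(v)$ be the average of $\eta$ over the children of $v$. Then $RS=1$ and $\|R\|\le b^{-1/p}$. Conjugating $S$ by an automorphism $\gamma$ replaces the root by $\gamma o_1$, and this changes parents only along the geodesic from $o_1$ to $\gamma o_1$.
\end{proof}

\begin{lemma}\label{lem:idempotent}
If $\kappa<p\le2$, then the closed algebra generated by $P_1$ and $P_2$ on $\ell^p(V)$ contains an idempotent $\Theta$ of rank one which vanishes on $\ell^p(V_1)$.
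\end{lemma}
\begin{proof}
Call $\xi$ \emph{radial} if $P_2\xi=\xi$, and let $\xi_k$ be its value at distance $k$ from $o_2$. For radial $\xi$ and $k\ge1$,
\[
(A\xi)_0=(b+1)\xi_1,\qquad(A\xi)_k=\begin{cases}\xi_{k-1}+a\xi_{k+1},&k\text{ odd},\\ \xi_{k-1}+b\xi_{k+1},&k\text{ even}.\end{cases}
\]
Hence $(A^2\xi)_0=(b+1)(\xi_0+a\xi_2)$, and
\begin{equation}\label{eq:square}
(A^2\xi)_1=(a+b+1)\xi_1+ab\,\xi_3,\qquad(A^2\xi)_k=\xi_{k-2}+(a+b)\xi_k+ab\,\xi_{k+2}\quad(k\ge2).
\end{equation}
On the other hand, the value of $\eta=P_1\xi$ at distance $k$ from $o_1$ is $\eta_0=\xi_1$ for $k=0$, and $\eta_k=(\xi_{k-1}+a\xi_{k+1})/(a+1)$ for $k\geq1$. In the same way, $(P_2\eta)_0=\eta_1$ and $(P_2\eta)_k=(\eta_{k-1}+b\eta_{k+1})/(b+1)$. Comparing the formulas gives
\[
A^2P_2=(a+1)(b+1)P_2P_1P_2 .
\]
So with $c=a+b+1$, the operator $W=(1-c^{-1}A^2)P_2$ lies in the algebra generated by $P_1$ and $P_2$.

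Let $\mathcal R_i$ be the space of radial functions in $\ell^p(V_i)$, and put $\theta=(ab)^{1/p}$. Our assumption on $p$ gives $b<\theta<a$, and hence $\theta+ab/\theta<a+b$. The sphere of radius $2j+1$ has $(b+1)(ab)^j$ points. Thus $\xi\mapsto(\theta^j\xi_{2j+1})_{j\ge0}$ is a multiple of an isometry from $\mathcal R_1$ onto $\ell^p$. By \eqref{eq:square}, it turns $c-A^2$ into a coordinate projection, minus $\theta$ times the forward shift, minus $ab/\theta$ times the backward shift. Therefore
\[
\|W|_{\mathcal R_1}\|\le(1+\theta+ab/\theta)/c<1 .
\]
In particular, $A^2$ has a bounded inverse $D$ on $\mathcal R_1$.

On $\mathcal R_2$, the operator $\Theta_0=1-ADA$ is an idempotent with range $\ker A\cap\mathcal R_2$. This range is spanned by the function $\xi_{2j}=(-1/a)^j$, which lies in $\ell^p$ because $ab<a^p$. We have $W\Theta_0=\Theta_0$ and $W^n(1-\Theta_0)=AW^nDA\to0$. Hence $W^n$ converges in norm to the operator $\Theta$ which is $\Theta_0P_2$ on $\ell^p(V_2)$ and zero on $\ell^p(V_1)$.
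\end{proof}

We next approximate $\Theta$ by elements of a group algebra. We use two classical families of expanders. In each case there is a finitely supported probability measure on the acting group whose averaging operators on the functions of mean zero have $\ell^2$-norms bounded by a constant smaller than $1$.
\begin{itemize}
\item The affine actions of $\Z^2\rtimes SL_2(\Z)$ on $(\Z/M\Z)^2$, for $M\ge1$ (Margulis \cite{Margulis}; see also \cite{GG}).
\item The actions of a nonabelian free subgroup of $SL_2(\Z)$ of finite rank on $SL_2(\Z/m\Z)$ by translation, for all large primes $m$ (Bourgain and Gamburd \cite[Theorem 1]{BG}).
\end{itemize}
The powers of these averaging operators converge in $\ell^2$-norm to the projection onto the constants, uniformly over the family. The differences have norm at most $2$ on $\ell^1$. By the Riesz--Thorin theorem, the convergence is also uniform in $\ell^p$-norm for each $p\in(1,2]$.

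\begin{lemma}\label{lem:group}
There are a finitely generated group $\Gamma$ acting on $T$ and finite $\Gamma$-sets $Y_1,Y_2,\dots$ with the following properties. Here $\pi_n$ is the diagonal representation on $\ell^p(Y_n\times V)$, and $E_n$ is the averaging projection onto the constants in $\ell^p(Y_n)$.
\begin{enumerate}
\item[(i)] Each $\gamma\neq1$ has no fixed point in $Y_n$ for all large $n$.
\item[(ii)] If $\kappa<p\le2$, there are $f_j\in\C[\Gamma]$ with $\sup_n\|\pi_n(f_j)-E_n\otimes\Theta\|\to0$ as $j\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i\in\{1,2\}$ and let $d$ be the degree of $o_i$. Since $a$ and $b$ are squares, the sphere of radius $k\ge1$ about $o_i$ has $dM_k^2$ points, where $M_k$ divides $M_{k+1}$. We can identify these spheres with $\Z/d\Z\times(\Z/M_k\Z)^2$ in such a way that the parent maps are the reduction maps. This defines an action of $\Lambda_i=\Z/d\Z\times(\Z^2\rtimes SL_2(\Z))$ on $T$. Take the product of the uniform measure on $\Z/d\Z$ with the measure for the first family of expanders. Its powers converge to $P_i$ in norm on $\ell^p(V)$.

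Let $\Gamma$ be the free group on finite generating sets of $\Lambda_1$ and $\Lambda_2$ together with two further generators $\gamma_1,\gamma_2$, which act trivially on $T$. Write $\pi$ for its representation on $\ell^p(V)$. By Lemma \ref{lem:idempotent}, $\Theta$ lies in the closure of $\pi(\C[\Gamma])$.

Embed $\Gamma$ in $SL_2(\Z)$, and let $(Y_n)$ enumerate the groups $SL_2(\Z/m\Z)$ for large primes $m$. Then (i) holds. The second family of expanders gives a probability measure $\mu$ on $\langle\gamma_1,\gamma_2\rangle$ such that $\pi_n(\mu^k)\to E_n\otimes1$ uniformly in $n$. For $f\in\C[\Gamma]$ it follows that
\[
\pi_n(\mu^kf)\to(E_n\otimes1)\pi_n(f)=E_n\otimes\pi(f)
\]
uniformly in $n$. Letting $\pi(f)$ approach $\Theta$ proves (ii).
\end{proof}

\subsection{Groupoids whose K-theory depends on the exponent}

We keep the notation above and assume $1\le p\le2$. Put $X_{i,n}=Y_n\times V_i$ and $X=\bigsqcup_{i,n}X_{i,n}$, and let $\pi_{i,n}$ be the representation of $\Gamma$ on $\ell^p(X_{i,n})$. The operator $1\otimes A$ intertwines $\pi_{2,n}$ with $\pi_{1,n}$, and $1\otimes S$ does so up to finite rank. Lemma \ref{lem:below} therefore gives, for all $f\in\C[\Gamma]$ and all $n$,
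\begin{align}
\|\pi_{2,n}(f)\|&\le c_p\|\pi_{1,n}(f)\|\qquad\text{if }p<\kappa,\label{eq:dom}\\
\operatorname{dist}(\pi_{2,n}(f),\K_n)&\le\|\pi_{1,n}(f)\|.\label{eq:ess}
\end{align}
Here $c_p\geq1$ does not depend on $f$ or $n$, and $\K_n$ denotes the compact operators on $\ell^p(X_{2,n})$.

We now realize these representations in a Hausdorff groupoid. Let $\mathcal B$ be the countable $\Gamma$-invariant Boolean algebra of subsets of $X$ generated by the sets $X_{i,n}$ and $\Fix(\gamma)\cap X_{i,n}$. By Lemma \ref{lem:group}(i), it contains every $\Fix(\gamma)$. Let $Z$ be its space of ultrafilters, and let $Z_{i,n}$ be the compact open set corresponding to $X_{i,n}$. Then $Z=\bigsqcup Z_{i,n}\cup\{\infty\}$ is the one-point compactification of $\bigsqcup Z_{i,n}$.

For $z\in Z$, put $\Gamma_z=\{\gamma:\Fix(\gamma)\in z\}$. This is a subgroup fixing $z$, and we have $\Gamma_{\gamma z}=\gamma\Gamma_z\gamma^{-1}$ and $\Gamma_\infty=\{1\}$. Let $\Hh$ be the quotient of $\Gamma\ltimes Z$ in which $(\gamma,z)$ and $(\delta,z)$ are identified when $\delta^{-1}\gamma\in\Gamma_z$. This condition is both open and closed in $z$. So $\Hh$ is a second countable Hausdorff \'etale groupoid, with $\Hh_z=\Gamma/\Gamma_z$.

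Sending $\gamma$ to the indicator function of the image of $\{\gamma\}\times Z$ defines a homomorphism $\C[\Gamma]\to C_c(\Hh)$, $f\mapsto\hat f$. Restriction to $\Hh_\infty=\Gamma$ defines a homomorphism $C_c(\Hh)\to\C[\Gamma]$, $h\mapsto h_\infty$. Put $U=\bigcup_nZ_{2,n}$ and $C=Z\setminus U$. These sets are invariant, and $U$ is open. Let $\|h\|_{i,n}$ be the $F^p$-norm of the restriction of $h$ to $\Hh(Z_{i,n})$.

\begin{lemma}\label{lem:norms}
For $f\in\C[\Gamma]$ we have
\[
\|\hat f\|_{i,n}=\|\pi_{i,n}(f)\|,\qquad \|\hat f\|_{F^p}=\sup_n\|\pi_n(f)\|,\qquad \|\hat f|_{\Hh(C)}\|_{F^p}=\sup_n\|\pi_{1,n}(f)\|.
\]
For $h\in C_c(\Hh)$ and $i=1,2$, we have $\|h\|_{i,n}-\|\pi_{i,n}(h_\infty)\|\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
The operator $\lambda_z(\hat f)$ is the action of $f$ on $\ell^p(\Gamma/\Gamma_z)$. For $\xi\in\C[\Gamma]$, the norm of the push-forward of $\xi$ to $\Gamma/\Gamma_z$ is locally constant in $z$. Hence $z\mapsto\|\lambda_z(\hat f)\|$ is lower semicontinuous. The principal ultrafilters at points of $X_{i,n}$ are dense in $Z_{i,n}$, and for these $\Gamma_z$ is the stabilizer of the point. Also, $\infty$ lies in the closure of $\bigcup_nZ_{1,n}$. The three equalities follow by decomposing $X$ into orbits.

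The function $h-\widehat{h_\infty}$ has compact support and vanishes on $\Hh_\infty$. So its supremum on $\Hh(Z_{i,n})$ tends to zero, and hence so does its $I$-norm there.
\end{proof}

Put $\fA=\Fp(\Hh)$, $\fJ=\Fp(\Hh(U))$ and $\fB=\Fp(\Hh(C))$. Then $\fJ$ is a closed ideal of $\fA$, and restriction induces a contraction $\rho\colon\fA/\fJ\to\fB$ with dense range.

\begin{proposition}\label{prop:cone}
If $1\le p<\kappa$, then $K_*(\Cone(\rho))=0$. If $\kappa<p\le2$, then $K_0(\Cone(\rho))$ contains an element which is not divisible by any integer $m\ge2$.
\end{proposition}
\begin{proof}
The indicator functions of the sets $Z_{2,1}\cup\dots\cup Z_{2,N}$ form a central approximate identity of $\fJ$. Together with Lemma \ref{lem:norms}, this gives for $h\in C_c(\Hh)$
\begin{equation}\label{eq:quotient}
\|h+\fJ\|=\max\Big\{\|\rho(h+\fJ)\|,\ \limsup_n\|\pi_{2,n}(h_\infty)\|\Big\},\qquad\limsup_n\|\pi_{1,n}(h_\infty)\|\le\|\rho(h+\fJ)\|.
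\end{equation}
If $p<\kappa$, then \eqref{eq:dom} and \eqref{eq:quotient} show that $\rho$ is bounded below. It is thus an isomorphism, which proves the first claim.

Let $\kappa<p\le2$. Let $\fE$ be the quotient of the algebra of bounded sequences in $\prod_nB(\ell^p(X_{2,n}))$ by the null sequences. It contains the closed ideal $\fK=\prod_n\K_n/\bigoplus_n\K_n$. The norm of a sequence $(T_n)$ in $\fE/\fK$ is $\limsup_n\operatorname{dist}(T_n,\K_n)$. By \eqref{eq:ess} and \eqref{eq:quotient}, the formula $h\mapsto(\pi_{2,n}(h_\infty))_n$ defines contractive homomorphisms $\sigma\colon\fA/\fJ\to\fE$ and $\fB\to\fE/\fK$. They are compatible with $\rho$ and the quotient map, and so induce
\[
K_0(\Cone(\rho))\to K_0(\Cone(\fE\to\fE/\fK))\cong K_0(\fK).
\]
We have $K_0(\K_n)=\Z$, via the rank, and $K_1(\K_n)=0$. By the six-term sequence, $K_0(\fK)$ is the quotient of $K_0(\prod\K_n)$ by the image of $K_0(\bigoplus\K_n)$. Taking ranks coordinatewise therefore defines a homomorphism $K_0(\fK)\to\prod\Z/\bigoplus\Z$.

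Take $f_j$ as in Lemma \ref{lem:group}(ii). By Lemma \ref{lem:norms}, the elements $\hat f_j+\fJ$ converge to an idempotent $e\in\fA/\fJ$. Since $\Theta$ vanishes on $\ell^p(V_1)$, we have $\rho(e)=0$. So $(e,0)$ is an idempotent in $\Cone(\rho)$. Moreover, $\sigma(e)\in\fK$ is represented by the rank one idempotents $E_n\otimes\Theta$. The class of $(e,0)$ is thus sent to $(1,1,\dots)\in\prod\Z/\bigoplus\Z$, which is not divisible by any $m\ge2$.
\end{proof}

As in \cite{HLS}, a double cone turns this into the K-theory of a groupoid. Regard $[0,1)^2$ as a groupoid consisting of units. Let $\G_\kappa$ be the restriction of $\Hh\times[0,1)^2$ to the invariant set
\[
\big(U\times[0,1)\times\{0\}\big)\ \cup\ \big(C\times(0,1)\times[0,1)\big).
\]
This set is the complement of $C\times\{0\}\times[0,1)$ in the closed set $(Z\times[0,1)\times\{0\})\cup(C\times[0,1)^2)$, so it is locally closed. Hence $\G_\kappa$ is a second countable locally compact Hausdorff \'etale groupoid. Its definition does not involve $p$.

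\begin{theorem}\label{thm:threshold}
If $1\le p<\kappa$, then $K_*(\Fp(\G_\kappa))=0$. If $\kappa<p\le2$, then $K_1(\Fp(\G_\kappa))$ contains an element which is not divisible by any integer $m\ge2$.
\end{theorem}
\begin{proof}
Let $\fD$ be the Banach algebra of pairs $(\alpha,\beta)\in C_0([0,1),\fA)\oplus C_0([0,1)^2,\fB)$ such that
\[
\alpha(0)\in\fJ,\qquad\beta(t,0)=\rho(\alpha(t)+\fJ),\qquad\beta(0,t')=0\qquad(t,t'\in[0,1)),
\]
with the maximum norm. The reduced norm is a supremum over units, so $C_c(\G_\kappa)$ embeds isometrically in $\fD$.

We claim that the image is dense. For $\delta=(\alpha,\beta)\in\fD$, put $N_\delta(t,0)=\|\alpha(t)\|$, and $N_\delta(t,t')=\|\beta(t,t')\|$ for $t'>0$. The function $N_\delta$ is upper semicontinuous, vanishes at infinity, and has supremum $\|\delta\|$. The part of $\G_\kappa$ over $(t,t')$ is
\begin{itemize}
\item $\Hh(U)$ if $t=t'=0$;
\item $\Hh$ if $t>0=t'$;
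\item $\Hh(C)$ if $t,t'>0$;
\item empty if $t=0<t'$.
\end{itemize}
Given $\varepsilon>0$ and a point $(t,t')$, Tietze's theorem therefore provides $f\in C_c(\G_\kappa)$ with $N_{\delta-f}<\varepsilon$ at that point, hence near it. Both $\fD$ and $C_c(\G_\kappa)$ are modules over $C_c([0,1)^2)$, so a partition of unity proves the claim. Thus $\Fp(\G_\kappa)=\fD$.

Sending $(\alpha,\beta)$ to the function $t\mapsto(\alpha(t)+\fJ,\beta(t,\cdot))$ gives an extension
\[
0\to C_0([0,1),\fJ)\to\fD\to C_0((0,1),\Cone(\rho))\to0 .
\]
Surjectivity holds because $C_0$-functions with values in $\fA/\fJ$ lift to $\fA$. The ideal is contractible, so $K_{i+1}(\fD)\cong K_i(\Cone(\rho))$. Now apply Proposition \ref{prop:cone}.
\end{proof}

It remains to label the different thresholds by different primes.

\begin{theorem}\label{thm:dependence}
There is a second countable Hausdorff \'etale groupoid $\G$ with compact unit space such that, for $i=0,1$ and $p,q\in[1,\infty]$, we have $K_i(\Fp(\G))\cong K_i(F_\lambda^q(\G))$ if and only if $q\in\{p,p'\}$.
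\end{theorem}
\begin{proof}
For a prime $m$, let $M_m$ be the spectrum of the mapping cone of the endomorphism of $C_0(\mathbb T\setminus\{1\})$ induced by $z\mapsto z^m$. For any Banach algebra $\fD$, the corresponding endomorphism of $C_0(\mathbb T\setminus\{1\},\fD)$ acts on K-theory as multiplication by $m$. This gives exact sequences
\[
0\to K_i(\fD)/mK_i(\fD)\to K_i(C_0(M_m,\fD))\to\{x\in K_{i+1}(\fD):mx=0\}\to0 .
\]
Choose distinct primes $m_\kappa$ for $\kappa\in\mathbb Q\cap(1,2)$, and put $\G'_\kappa=\G_\kappa\times M_{m_\kappa}$. Then $\Fp(\G'_\kappa)=C_0(M_{m_\kappa},\Fp(\G_\kappa))$. So for every $p$, the group
\[
K(\kappa,p):=K_0(\Fp(\G'_\kappa))\oplus K_1(\Fp(\G'_\kappa))
\]
is annihilated by $m_\kappa^2$. By Theorem \ref{thm:threshold}, it is zero for $1\le p<\kappa$ and nonzero for $\kappa<p\le2$.

Let $\G'$ be the disjoint union of all the groupoids $\G'_\kappa$ and $\G'_\kappa\times\R$, with $\R$ regarded as a space. Its algebra is the $c_0$-direct sum of their algebras. Let $\G$ be obtained from $\G'$ by adding one unit, with trivial isotropy, so as to compactify the unit space. Then $\Fp(\G)$ is the unitization of $\Fp(\G')$. For $i=0,1$, the torsion subgroup of $K_i(\Fp(\G))$ is therefore $\bigoplus_\kappa K(\kappa,p)$.

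If $1\le p<q\le2$, choose a rational $\kappa\in(p,q)$. Then $K_i(F^q_\lambda(\G))$ has an element of order $m_\kappa$, while $K_i(\Fp(\G))$ has none. The remaining cases follow from \eqref{eq:dual}.
\end{proof}

\begin{remark}
Theorem \ref{thm:threshold} makes no claim at $p=\kappa$, and none is needed above. Our construction uses the unit space in an essential way. We do not know whether $K_*(\Fp(\Gamma))$ can depend on $p$ for a discrete group $\Gamma$.
\end{remark}

\end{document}
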